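\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{qn}[theorem]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf y}

\title{Packing subgraphs in regular graphs with an optimal leftover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An \emph{$F$-packing} is a family of vertex-disjoint copies of a graph $F$. Letzter, Methuku and Sudakov showed that if $F$ is bipartite, then every $d$-regular graph of order $n$ with $d\ge cn$ has an $F$-packing that misses at most $C(F,c)$ vertices. Their proof uses the regularity lemma and gives a tower-type constant.

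We prove that $O_F((n/d)^2)$ uncovered vertices suffice, and that this remains true for all $d\ge n^{1-\eps/|V(F)|}$, where $\eps>0$ is an absolute constant. A new construction shows that the quadratic bound is tight for $F=K_{s,s}$ and every $s\ge2$. The range of $d$ is best possible up to the value of $\eps$. If the vertex classes of $F$ have different sizes, we obtain the bound $O_F(n/d)$, which is also tight. The proofs use neither the regularity lemma nor the blow-up lemma.
\end{abstract}

\section{Introduction}

For graphs $F$ and $G$, an \emph{$F$-packing} in $G$ is a family of copies of $F$ in $G$, no two of which share a vertex. It is \emph{perfect} if every vertex of $G$ is used. Minimum degree conditions for perfect packings are well understood. Hajnal and Szemer\'edi~\cite{HS} found the exact threshold for cliques, and K\"uhn and Osthus~\cite{KO09} found it for every $F$ up to an additive constant. For connected $F$ with at least one edge, these thresholds are at least about $|V(G)|/2$, because $G$ may consist of two disjoint cliques. Much smaller degrees suffice if $G$ is regular, $F$ is bipartite, and a few vertices may stay uncovered. This paper determines how few.

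\subsection{$F$-packings in regular graphs}

In 2005, K\"uhn and Osthus~\cite{KO05} proved that, for bipartite $F$, every regular graph of order $n$ and linear degree has an $F$-packing missing $o(n)$ vertices. They reduced the leftover to a constant when $F$ is \emph{unbalanced}, that is, when it has a bipartition into classes of different sizes, and they asked whether this is possible for all bipartite $F$. The question was answered twenty years later.

\begin{theorem}[Letzter, Methuku and Sudakov~\cite{LMS}]\label{thm:LMS}
Let $F$ be bipartite and let $0<c<1$. There is $C(F,c)$ such that, whenever $d\ge cn$, each $d$-regular graph of order $n$ has an $F$-packing missing at most $C(F,c)$ vertices.
\end{theorem}

These results rely on the regularity lemma. They therefore give tower-type constants and say nothing when $d/n$ is polynomially small. Recently, Csaba~\cite{Csaba} found a substitute for the regularity lemma in almost regular graphs. He obtained packings missing $o(n)$ vertices when $d/n$ is at least a small negative power of $\log n$, even for some $F$ growing with $n$. For unbalanced $F$ he also lowered the constant to one that is exponential in a power of $1/c$.

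Our main result gives the correct order of the leftover, and does so down to polynomially small densities.

\begin{theorem}\label{thm:main}
For every bipartite graph $F$ on $t$ vertices there is $C=C(F)$ with the following property. If $G$ is a $d$-regular graph of order $n$ and $d\ge n^{1-1/(10^4t)}$, then $G$ has an $F$-packing missing at most $C(n/d)^2$ vertices. If $F$ is unbalanced, then $G$ has an $F$-packing missing at most $Cn/d$ vertices.
\end{theorem}

The lower bound given in~\cite{LMS} comes from disjoint cliques of order $d+1\equiv-1\pmod t$. For connected $F$ they force $(t-1)n/(d+1)$ uncovered vertices, so the second bound in Theorem~\ref{thm:main} is tight. One might expect cliques to be essentially the worst case for every $F$. This is false already for the $4$-cycle.

\begin{prop}\label{prop:lower}
For all integers $k\ge2$ and $d\ge k^2$ there is a $d$-regular graph of order $n=k(2d-k+1)$ in which, for every $s\ge2$, every $K_{s,s}$-packing misses at least $k(k-1)\ge (n/d)^2/8$ vertices.
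\end{prop}

Thus, as $c\to0$, the least constant for which Theorem~\ref{thm:LMS} holds for all large $n$ is $\Theta(c^{-2})$ when $F=K_{s,s}$ with $s\ge2$, and $\Theta(c^{-1})$ when $F$ is connected, unbalanced and has an edge. Moreover, the degree condition of Theorem~\ref{thm:main} follows from $d\ge cn$ as soon as $n\ge c^{-10^4t}$, so $C(F,c)$ can be taken polynomial in $1/c$ for all $n$. We have not optimised the number $10^4$. However, the exponent has the right dependence on $t$: in Section~\ref{sec:lower} we show that $1/(10^4t)$ cannot be replaced by $7/t$.

There are two obstacles to making the proof in~\cite{LMS} quantitative. One is its use of the regularity and blow-up lemmas. The other is that it splits $G$ into expanders whose expansion is far larger than the density of the edges between them. This separation of scales is obtained by an iteration which does not give polynomial bounds. We work with a much cruder partition, whose parts may be joined by any number of edges, and we control the number of edges that the packing uses between every pair of parts.

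We keep three ideas from the balancing argument of~\cite{LMS}. A copy of $K_{t,t}$ with one ``foreign'' vertex can imitate a single edge between two parts. Vertices that lie on many such edges should be moved to another part. Finally, these copies can be chosen greedily if the pairs of parts are treated in increasing order of their numbers of edges. The sources of our other tools are given where the tools appear.

\subsection{Organisation of the paper}

Section~\ref{sec:sketch} outlines the argument and Section~\ref{sec:tools} contains the tools. The two key lemmas, Lemmas~\ref{lem:balance} and~\ref{lem:packing}, are proved in Sections~\ref{sec:balance} and~\ref{sec:packing}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof} and give the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:remarks} includes a negative answer to a question from~\cite{LMS} on edge-coloured graphs. A rounding lemma is proved in Appendix~\ref{app:round}.

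\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, and $x=y\pm z$ means $|x-y|\le z$. For vertex sets $X,Y$ that are equal or disjoint, $G[X,Y]$ is the graph formed by the edges of $G$ joining $X$ to $Y$. The number of neighbours of $v$ in $X$ is $d_G(v,X)$. If $\phi$ is a real function and $X$ is a subset of its domain, then $\phi(X)=\sum_{x\in X}\phi(x)$. For an edge weighting $w$ and a vertex $v$, we let $w(v)$ be the total weight of the edges at $v$. The set of vertices covered by a family $\cP$ of subgraphs is $V(\cP)$. Implicit constants depend only on $t$, or on $k$ in Lemma~\ref{lem:round}.

\section{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Since $K_{t,t}$ has a perfect $F$-packing, we mostly pack copies of $K_{t,t}$. Put $\kappa=n/d$. We split $V(G)$ into at most $2\kappa$ \emph{cells}, so that any two vertices of a cell are joined by many short walks. The walks are allowed to leave the cell.

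\subsection{Balancing the cells}

Giving every edge weight $1/d$ yields a perfect fractional matching. We mark a perfect matching in each copy of $K_{t,t}$, and aim for a packing in which the number of marked edges between any two cells is close to the weight between them. The rounding errors add up to $O(\kappa^2)$.

A pair of cells with few edges between them may contain no $K_{t,t}$. We collect the edges of such pairs in a graph $H$. After moving a few vertices and changing the weights, $H$ has small maximum degree. An edge $uy_1$ of $H$ can then be used in a copy consisting of $u$, of $t$ neighbours $y_1,\dots,y_t$ of $u$ in $H$, and of $t-1$ further common neighbours of the $y_s$. All but $O(\kappa n)$ edges of $H$ can be used in this way. The others have total weight $O(\kappa^2)$, and Proposition~\ref{prop:lower} shows that this loss is real.

\subsection{Rearranging an almost perfect packing}

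We turn the fractional matching into a fractional $K_{t,t}$-packing and round it to a random-like packing that misses $n^{1-\Omega(1)}$ vertices. An uncovered vertex can then replace a vertex of one copy, which can replace a vertex of another copy, and so on. Because of the walks, five such steps suffice to move an uncovered vertex into any one of many prescribed subsets of its cell.

We correct the numbers of marked edges in $H$ greedily. After that we move the uncovered vertices, one at a time, to positions where they form the missing copies of $K_{t,t}$.

\section{Useful lemmas and tools}\label{sec:tools}

\subsection{Concentration inequality}

\begin{lemma}[Azuma's inequality, see~\cite{JLR}]\label{lem:azuma}
If $X_0,\dots,X_N$ is a martingale with $|X_i-X_{i-1}|\le\beta$ for all $i$, then $\mathbb P(|X_N-X_0|\ge\lambda)\le2\exp(-\lambda^2/(2N\beta^2))$ for every $\lambda>0$.
\end{lemma}

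\subsection{Rounding fractional matchings}

Let $V$ be a set of size $n$. A \emph{measure} on $V^k$ is a function $\mu:V^k\to[0,\infty)$. For $f:V^k\to\mathbb R$ put $\mu(f)=\sum_x\mu(x)f(x)$. For a sequence $x$ of length less than $k$, let $\mu(x)$ be the total mass of the tuples that begin with $x$. The \emph{load} of $\mu$ at $v\in V$ is $\sum_{i=1}^k\mu(\{x:x_i=v\})$. For $i\in[k]$ define
\[
g_i(\mu)=\sum_{x\in V^{i-1}}\max_{v\in V}\mu(x,v).
\]
This quantity is small when the $i$th entry of a tuple is hard to guess from the earlier ones. Note that $g_i(\mu+\mu')\le g_i(\mu)+g_i(\mu')$.

\begin{lemma}\label{lem:round}
Fix $k$ and let $n=|V|$ be sufficiently large. Let $\mu$ be a measure on $V^k$ whose loads are at most $1+n^{-1/5}$, with $g_i(\mu)\le n^{0.05}$ for all $i\in[k]$. Let $\cF$ be a family of at most $n^{2k}$ functions $V^k\to[0,1]$. Then there is a set $\cT$ of pairwise disjoint tuples from the support of $\mu$, each with $k$ distinct entries, such that
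\[
\sum_{T\in\cT}f(T)=\mu(f)\pm O(n^{0.95})\qquad\text{for all }f\in\cF.
\]
\end{lemma}

This is a relative of the theorems on pseudorandom hypergraph matchings of Alon and Yuster~\cite{AY} and of Ehard, Glock and Joos~\cite{EGJ}. Our hypothesis is much stronger than theirs. In return, the exponent in the error term does not depend on $k$, which we need for the range of $d$ in Theorem~\ref{thm:main}. The proof is in Appendix~\ref{app:round}.

\subsection{From weighted edges to weighted copies of $K_{t,t}$}

We always write elements of $V^{2t}$ in the order $(x_1,y_1,\dots,y_t,x_2,\dots,x_t)$. The next construction takes conditionally independent copies, as in entropy proofs of cases of Sidorenko's conjecture (see~\cite{Szegedy}).

\begin{lemma}\label{lem:measure}
Let $\emptyset\ne Q\subseteq V$ and $\alpha:V\times Q\to[0,\beta]$, and put $\alpha(x)=\sum_y\alpha(x,y)$. Suppose that $D\ge1$ and $\alpha(x,y)\le D\alpha(x)/|Q|$ for all $x,y$. Then there is a measure $\mu$ on $V^{2t}$ such that the marginal of $(x_r,y_s)$ is $\alpha$ for all $r,s\in[t]$, the marginal of $(x_1,y_1,\dots,y_t)$ is
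\begin{equation}\label{eq:star}
\alpha^*(x,\by)=\alpha(x)\prod_{s=1}^t\frac{\alpha(x,y_s)}{\alpha(x)},
\end{equation}
and $g_i(\mu)\le n\beta D^t$ for all $i\ge2$. Here $0/0=0$.
\end{lemma}

\begin{proof}
For $\by\in Q^t$ put $\alpha^*(\by)=\sum_x\alpha^*(x,\by)$, and define
\[
\mu(x_1,\by,x_2,\dots,x_t)=\alpha^*(\by)\prod_{r=1}^t\frac{\alpha^*(x_r,\by)}{\alpha^*(\by)}.
\]
All other tuples have mass zero. Each $(x_r,\by)$ has marginal $\alpha^*$, so each $(x_r,y_s)$ has marginal $\alpha$. If the $i$th entry is $y_s$, then summing over $y_1,\dots,y_{s-1}$ gives $g_i(\mu)=\sum_x\max_y\alpha(x,y)\le n\beta$. If it is $x_r$ with $r\ge2$, then summing over $x_1,\dots,x_{r-1}$ gives
\[
g_i(\mu)=\sum_{\by\in Q^t}\max_x\alpha^*(x,\by)\le|Q|^t\cdot n\beta\,(D/|Q|)^t=n\beta D^t.\qedhere
\]
\end{proof}

\subsection{Cells in regular graphs}

The following partition comes from a dependent random choice argument (see~\cite{FS}).

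\begin{lemma}\label{lem:cells}
Let $G$ be a $d$-regular graph of order $n$, where $d\ge1$, and let $\kappa=n/d$. There is a partition of $V(G)$ into $m\le2\kappa$ sets such that any two vertices of the same set, equal or not, are joined by $\Omega(\kappa^{-13}n^7)$ walks of length $8$ in $G$.
\end{lemma}

\begin{proof}
Call an ordered pair of vertices \emph{thin} if it has fewer than $\eta=d^3/(1000n^2)$ common neighbours. Call $z$ \emph{good} if $N(z)$ contains at most $d^2/100$ thin pairs. Summed over all $z$, the number of thin pairs in $N(z)$ is at most $n^2\eta$. Hence at most $d/10$ vertices are not good.

For good $z$, let $C_z$ be the set of $x\in N(z)$ that form a thin pair with at most $d/10$ vertices of $N(z)$. Then $|C_z|\ge0.9d$. For $x,x'\in C_z$, at least $0.8d$ vertices form a thin pair with neither of them. So $x$ and $x'$ are joined by at least $0.8d\eta^2=\Omega(\kappa^{-7}n^3)$ walks of length $4$.

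Take a maximal sequence $z_1,\dots,z_m$ of good vertices such that each $C_{z_i}$ has at least $d/2$ vertices outside the earlier sets. Then $m\le2\kappa$, and every good vertex has at least $0.4d$ neighbours in $\bigcup_iC_{z_i}$. Every vertex $x$ has at least $0.9d$ good neighbours. Thus, for some $i$, there are at least $0.36d^2/m=\Omega(\kappa^{-3}n^2)$ walks of length $2$ from $x$ to $C_{z_i}$. Put $x$ in the $i$th set for one such $i$. Concatenating walks of lengths $2$, $4$ and $2$ gives the required bound.
\end{proof}

\section{Balancing the cells}\label{sec:balance}

In Sections~\ref{sec:balance}--\ref{sec:proof} we fix $t\ge2$, let $n$ be sufficiently large in terms of $t$, and set
\begin{equation}\label{eq:parameters}
L=n^{1/(10^4t)},\qquad \rho=L^{-14},\qquad \zeta=L^{-33},\qquad\theta=\zeta^{2t}=n^{-0.0066}.
\end{equation}
Note that $L\le n^{0.00005}$. Throughout, $G$ is a $d$-regular graph on a set $V$ of $n$ vertices, and $\kappa=n/d\le L$.

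Our first key lemma finds a graph $G_0$ which lives on dense pairs of cells, and a graph $H$ of small maximum degree. Together they carry a weighting that is close to a perfect fractional matching at each vertex, and extremely close to one on each cell.

\begin{lemma}\label{lem:balance}
There are a partition of $V$ into $m\le2\kappa$ possibly empty cells $V_1,\dots,V_m$, a set $B\subseteq V$, edge-disjoint spanning subgraphs $G_0,H$ of $G$, and a weighting $w$ of $E(G_0)\cup E(H)$ with the following properties.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} $|B|\le\rho d$, $\Delta(H)\le2m\rho d$ and $\delta(G_0)\ge\rho d$. Vertices outside $B$ have degree at least $d/2$ in $G_0$.
\item\label{B2} $w(e)=1/d$ for $e\in E(H)$, and $1/d\le w(e)\le1/(\rho d)$ for $e\in E(G_0)$.
\item\label{B3} $w(v)=1\pm n^{-1/5}$ for every $v$, and $\sum_{i=1}^m\big|\sum_{v\in V_i}(w(v)-1)\big|\le2m$.
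\item\label{B4} For all $i,j\in[m]$, if $G_0[V_i,V_j]$ has an edge, then $G_0[V_i\setminus B,V_j\setminus B]$ has at least $\zeta n^2$ edges.
\item\label{B5} For every $i$ and $x\in V_i$ there is $\ell\in\{4,5\}$ such that $x$ is joined to each vertex of $V_i\setminus B$ by at least $\zeta n^{2\ell-1}$ walks of length $2\ell$ in $G_0$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this section. We first remove the sparse pairs, then decide where the vertices of $B$ go, and finally check the five properties.

\subsection{Removing sparse pairs}

Start with the partition from Lemma~\ref{lem:cells}. Apply the following two operations to $G$ for as long as possible.
\begin{enumerate}[label=(\roman*)]
\item If the number of remaining edges between two parts, or inside one part, is positive and less than $\zeta n^2$, delete all these edges.
\item If a vertex has lost at least $\rho d$ edges through operation (i), delete it and put it in $B$.
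\end{enumerate}
Let $G_1$ be the final graph, and let $U_1,\dots,U_m$ be what remains of the parts. Operation (i) deletes at most $m^2\zeta n^2$ edges in total, so
\[
|B|\le\frac{2m^2\zeta n^2}{\rho d}\le8L^{-15}d\le\rho d.
\]
Hence $\delta(G_1)\ge(1-2\rho)d$, and at most $3\rho n^2$ edges of $G$ are missing from $G_1$. Each $G_1[U_i,U_j]$ has either no edges or at least $\zeta n^2$ edges.

Let $x,z\in U_i$ and consider the walks of length $8$ from $x$ to $z$ in $G$. At most $4\rho dn^6$ of them have their first or last edge outside $G_1$. At most $36\rho n^7$ have one of the other six edges outside $G_1$. Since $\rho=o(L^{-13})$, we conclude that
\begin{equation}\label{eq:walks}
\text{any $x,z\in U_i$ are joined by $\Omega(L^{-13}n^7)$ walks of length $8$ in $G_1$.}
\end{equation}

For $b\in B$ let $J_b=\{j:d_G(b,U_j)\ge\rho d\}$, and call the edges from $b$ to $\bigcup_{j\in J_b}U_j$ \emph{heavy}. Let $H$ consist of the edges of $G$ that are neither heavy nor in $G_1$. Degrees in $H$ are at most $2\rho d$ outside $B$ and at most $m\rho d+|B|$ in $B$. So $\Delta(H)\le2m\rho d<d$, and in particular every $J_b$ is non-empty.

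\subsection{Moving the vertices of $B$}

Each $b\in B$ will keep its heavy edges to just one set $U_j$. For $b\in B$ and $j\in J_b$ put
\[
h_b=1-\frac{d_H(b)}d,\qquad p_{bj}=\frac{d_G(b,U_j)}{h_bd},
\]
and let $p_{bj}=0$ for $j\notin J_b$. Then $\sum_jp_{bj}=1$, and $p_{bj}\ge\rho$ for $j\in J_b$.

An \emph{assignment} is a non-negative matrix $q=(q_{bj})_{b\in B,j\in[m]}$ with row sums $1$ such that $q_{bj}=0$ for $j\notin J_b$. For $v\in U_j$ define
\[
\xi_v(q)=\sum_{b:\ bv\text{ is heavy}}\frac{q_{bj}-p_{bj}}{dp_{bj}}.
\]
Changing one row of $q$ changes $\xi_v(q)$ by at most $1/(\rho d)$. The next claim uses extreme point rounding, in the manner of~\cite{LST}.

\begin{claim}\label{claim:assignment}
There is an assignment $q$ with entries in $\{0,1\}$ such that $|\xi_v(q)|\le n^{-1/5}$ for all $v\notin B$, and $\sum_j\big|\sum_bh_b(q_{bj}-p_{bj})\big|\le2m$.
\end{claim}

\begin{proof}
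Given an assignment and a set $B'\subseteq B$, consider all ways to change the rows in $B'$ that yield an assignment with the same $m$ sums $\sum_bh_bq_{bj}$. They form a polytope defined by non-negativity and $|B'|+m$ equations. An extreme point has at most $|B'|+m$ non-zero entries, and it has one in every row. So at most $m$ of its rows are not integral.

Split $B$ into at most $2\sqrt n$ groups of size at most $\sqrt n$. Independently for each group, replace its rows of $p$ by a random extreme point of the corresponding polytope, chosen so that the mean equals the original rows. For the resulting assignment $q'$, each $\xi_v(q')$ is a sum of at most $2\sqrt n$ independent variables with mean zero and absolute value at most $\sqrt n/(\rho d)$. By Lemma~\ref{lem:azuma}, there is an outcome with $|\xi_v(q')|\le n^{3/4}\log n/(\rho d)$ for all $v$.

At most $2m\sqrt n$ rows of $q'$ are not integral. Replace them by an extreme point of their joint polytope. So far the $m$ sums have not changed. Finally, make the at most $m$ remaining rows integral in any way. This changes the sums by at most $2m$ in total. The resulting assignment $q$ satisfies $|\xi_v(q)|\le(n^{3/4}\log n+2m\sqrt n)/(\rho d)\le n^{-1/5}$.
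\end{proof}

Let $j(b)$ be the index with $q_{bj(b)}=1$. Form $G_0$ from $G_1$ by adding each $b\in B$ together with its edges to $U_{j(b)}$. Give these edges weight $1/(dp_{bj(b)})$, and give the edges of $G_1$ and $H$ weight $1/d$.

For $b\in B$ there are at least $\rho d^2/2$ walks $bvz$ with $v\in U_{j(b)}$ and $vz\in E(G_1)$. Choose $i(b)$ so that at least $\rho d^2/(2m)$ of them end in $U_{i(b)}$. Define $V_i=U_i\cup\{b\in B:i(b)=i\}$.

\subsection{Completing the proof of Lemma~\ref{lem:balance}}

Properties \ref{B1} and \ref{B2} hold by construction. For $b\in B$ we have $w(b)=d_H(b)/d+h_b=1$. For $v\in U_j$, the regularity of $G$ gives $w(v)=1+\xi_v(q)$, and
\[
\sum_{v\in U_j}\xi_v(q)=\sum_{b\in B}h_b(q_{bj}-p_{bj}).
\]
So \ref{B3} follows from Claim~\ref{claim:assignment}.

The edges of $G_0$ at $b\in B$ join $V_{i(b)}$ to $V_{j(b)}$, and $G_1[U_{i(b)},U_{j(b)}]$ has an edge by the choice of $i(b)$. Hence $G_0[V_i,V_j]$ has an edge only if $G_1[U_i,U_j]$ has one, which gives \ref{B4}.

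For $x\notin B$, property \ref{B5} with $\ell=4$ follows from~\eqref{eq:walks}. For $x\in B$ we take $\ell=5$. The choice of $i(x)$ and~\eqref{eq:walks} give at least $\frac{\rho d^2}{2m}\cdot\Omega(L^{-13}n^7)=\Omega(L^{-30}n^9)$ walks, and this exceeds $\zeta n^9$. \qed

\section{An almost perfect packing that can be rearranged}\label{sec:packing}

Fix the objects given by Lemma~\ref{lem:balance}. A \emph{dense type} is a non-empty set of the form $E(G_0[V_i,V_j])$, and a \emph{cross type} is a non-empty set of the form $E(H[V_i,V_j])$. In both cases $i=j$ is allowed. There are at most $m^2$ types of each kind. By \ref{B2} and \ref{B4}, every dense type $\tau$ has $w(\tau)\ge\zeta n$.

A \emph{tile} is a tuple $(x_1,y_1,\dots,y_t,x_2,\dots,x_t)$ of distinct vertices such that $x_ry_s\in E(G_0)$ for all $r\ge2$ and all $s$, and such that the pairs $x_1y_1,\dots,x_1y_t$ are either all edges of $G_0$ or all edges of $H$. The tile is \emph{ordinary} in the first case and \emph{special} in the second. We also regard it as a copy of $K_{t,t}$. Its \emph{root} is $x_1$, and its \emph{marked edges} are $x_1y_1,\dots,x_ty_t$. Thus a special tile has exactly one marked edge in $H$, and an ordinary tile has none. For a family $\cT$ of disjoint tiles, let $M_\tau(\cT)$ be the number of its marked edges that lie in the type $\tau$.

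Our second key lemma is as follows. Property \ref{T3} plays the role that reachability plays in the absorbing arguments of Lo and Markstr\"om~\cite{LM} and of Han~\cite{Han}.

\begin{lemma}\label{lem:packing}
Let $\Phi$ be a family of at most $n^{2t}$ functions $V\to[0,1]$. Let $\cA$ be a family of at most $n^{2t}$ sets, each of size at least $\theta n$ and each contained in some $V_i\setminus B$. Then there is a family $\cT$ of disjoint tiles with the following properties.
\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} $M_\tau(\cT)=w(\tau)\pm O(n^{0.95})$ for every type $\tau$. Each dense type contains at least $\zeta n/3$ marked edges of ordinary tiles of $\cT$.
\item\label{T2} The set $W$ covered by the special tiles of $\cT$ satisfies $\phi(W)\le\phi(V)/(10t)+O(n^{0.95})$ for all $\phi\in\Phi$.
\item\label{T3} Let $\cP$ be a family of vertex-disjoint subgraphs of $G$ that contains all but at most $n^{0.98}$ members of $\cT$. Let $x\in V_i\setminus V(\cP)$, and let $A\in\cA$ with $A\subseteq V_i$. Then, for some $z\in A\cap V(\cP)$, we can replace at most five members of $\cP\cap\cT$ by other copies of $K_{t,t}$ so that the new family is vertex-disjoint and covers exactly $(V(\cP)\cup\{x\})\setminus\{z\}$.
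\end{enumerate}
\end{lemma}

To prove it, we build a measure $\mu=\mu_0+\mu_1$ on $V^{2t}$ and apply Lemma~\ref{lem:round}. Tuples in the support of $\mu_0$ will satisfy the definition of an ordinary tile, and those in the support of $\mu_1$ that of a special tile, except that entries may repeat. We use the same terminology for such tuples. The \emph{marked weight} of an edge $e$ under a measure is the sum, over $s\in[t]$, of the mass of the tuples with $\{x_s,y_s\}=e$. The load at a vertex is then the sum of the marked weights of its edges.

\subsection{A fractional packing of special tiles}

By \ref{B1}--\ref{B3}, the total weight $w_0(v)$ of the edges of $G_0$ at a vertex $v$ lies in $[1/2,2]$. Put $P(v,z)=w(vz)/w_0(v)$ for $vz\in E(G_0)$, and $P(v,z)=0$ otherwise. So $\sum_zP(v,z)=1$.

\begin{claim}\label{claim:blocks}
Every $S\subseteq V$ can be partitioned into at most $1+\log_2n$ blocks so that each block $Q$ has a set $Z\subseteq V$ with
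\[
\sum_{z\in Z}P(v,z)\ge\frac14\quad\text{for all }v\in Q,\qquad\sum_{v\in Q}P(v,z)\ge\frac{|Q|}{4n}\quad\text{for all }z\in Z.
\]
\end{claim}

\begin{proof}
By iteration, it is enough to find one block of size at least $|S|/2$. Start with $Q=S$ and $Z=V$. Repeatedly delete a vertex of $Q$ for which the first sum is less than $1/4$, or a vertex of $Z$ for which the second sum is less than $|S|/(4n)$. The sum of $P$ over $Q\times Z$ starts at $|S|$ and drops by at most $|S|/2$ in total. It never exceeds $|Q|$, so $|Q|\ge|S|/2$ at the end.
\end{proof}

For each $u\in V$, apply the claim to $N_H(u)$. For a block $Q$ with its set $Z$, define
\[
\alpha_{u,Q}(z,v)=\frac1{2d}\cdot\frac{P(v,z)}{\sum_{z'\in Z}P(v,z')}\qquad(z\in Z,\ v\in Q),
\]
and let $\alpha_{u,Q}(z,v)=0$ for $z\notin Z$. This function is supported on edges of $G_0$. For $v\in Q$ and $vz\in E(G_0)$ it satisfies
\begin{equation}\label{eq:alpha}
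\sum_{z'}\alpha_{u,Q}(z',v)=\frac1{2d},\qquad\alpha_{u,Q}(z,v)\le\frac{4w(vz)}d\le\frac4{\rho d^2}.
\end{equation}
Also $\alpha_{u,Q}(z)\ge|Q|/(8dn)$ for $z\in Z$. Hence Lemma~\ref{lem:measure} applies with $\beta=4/(\rho d^2)$ and $D=32\kappa/\rho$.

Let $\mu_{u,Q}$ be the image of the resulting measure under the map that replaces $x_1$ by $u$. This does not increase $g_i$ for $i\ge2$, because a maximum of sums is at most the sum of the maxima. Let $\mu_1=\sum_{u,Q}\mu_{u,Q}$. There are $O(n\log n)$ summands, so
\begin{equation}\label{eq:g-special}
g_i(\mu_1)=O(\kappa^2\rho^{-1}D^t\log n)\qquad\text{for }i\ge2.
\end{equation}

Let $w_1$ be the marked weight under $\mu_1$. By~\eqref{eq:alpha}, an edge of $H$ receives $1/(2d)$ with each of its ends as the root, so $w_1=w$ on $H$. An edge $e=vz$ of $G_0$ receives weight only from the $t-1$ pairs $(x_s,y_s)$ with $s\ge2$, and only from the at most $2\Delta(H)$ choices of $(u,Q)$ for which $Q$ contains $v$ or $z$. Therefore
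\[
w_1(e)\le8t\Delta(H)w(e)/d=O(m\rho)\,w(e)\le w(e)/2.
\]
The same estimates show that every load of $\mu_1$ is $O(m\rho)$, and so at most $1/(10t)$.

\subsection{Adding the ordinary tiles}

Put $\alpha_0(x,y)=(w(xy)-w_1(xy))/(2t)$ for $xy\in E(G_0)$, and $\alpha_0(x,y)=0$ otherwise. Then
\begin{equation}\label{eq:alpha0}
\frac1{4td}\le\alpha_0(x,y)\le\frac1{2t\rho d}\quad\text{for }xy\in E(G_0),\qquad\frac1{8t}\le\alpha_0(x)\le1\quad\text{for }x\in V.
\end{equation}
Let $\mu_0$ be the measure given by Lemma~\ref{lem:measure} for $\alpha_0$, with $Q=V$ and the same $D$. It satisfies $g_i(\mu_0)\le\kappa\rho^{-1}D^t$ for $i\ge2$, and its marked weight on $G_0$ is $w-w_1$.

So the marked weight under $\mu=\mu_0+\mu_1$ is exactly $w$. By \ref{B3}, all loads of $\mu$ are at most $1+n^{-1/5}$. In particular, $g_1(\mu)\le2$ and the total mass of $\mu$ is at most $n$. For $i\ge2$, \eqref{eq:g-special} gives $g_i(\mu)=O(L^{16+15t}\log n)\le n^{0.05}$. Thus $\mu$ satisfies the hypotheses of Lemma~\ref{lem:round} with $k=2t$.

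\subsection{Completing the proof of Lemma~\ref{lem:packing}}

Say that a vertex $x$ \emph{fits} a tuple if it is adjacent in $G$ to all of $y_1,\dots,y_t$. Let $p(x,z)$ be the $\mu$-mass of the tuples with root $z$ that $x$ fits. For $A\in\cA$, let $h^A_0$ be the indicator function of $A$, and put
\[
h^A_{s+1}(x)=\frac1n\sum_{z\in V}p(x,z)h^A_s(z).
\]
These functions take values in $[0,1]$. Apply Lemma~\ref{lem:round} with the following functions of a tuple $T$, each divided by $2t$.
\begin{enumerate}[label=(\alph*)]
\item For each type $\tau$, the number of marked edges of $T$ in $\tau$. We also include the function that equals this number if $T$ is ordinary and is zero otherwise.
\item For each $\phi\in\Phi$, the sum of $\phi$ over the entries of $T$ if $T$ is special, and zero otherwise.
\item For each $A\in\cA$, $x\in V$ and $0\le s\le4$, the value of $h^A_s$ at the root of $T$ if $x$ fits $T$, and zero otherwise.
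\end{enumerate}
There are at most $n^{4t}$ functions, and we obtain a family $\cT$ of disjoint tiles. The functions in (a) give \ref{T1}, since $\mu_0$ supplies at least half of the marked weight of each dense type. The functions in (b) give \ref{T2}, by the bound on the loads of $\mu_1$.

It remains to prove \ref{T3}. A \emph{chain} of length $s$ from $x$ to $A$ is a sequence $T_1,\dots,T_s$ of members of $\cT$, not necessarily distinct, such that $x$ fits $T_1$, the root of $T_r$ fits $T_{r+1}$ for $r<s$, and the root of $T_s$ is in $A$. Let $c^A_s(x)n^s$ be the number of these chains, and put $c_0^A=h_0^A$. Then $nc^A_{s+1}(x)$ is the sum of $c_s^A$ over the roots of the tiles of $\cT$ that $x$ fits. As $|\cT|\le n$, the functions in (c) and induction on $s$ give
\begin{equation}\label{eq:chains}
c^A_s(x)=h^A_s(x)\pm O(n^{-0.05})\qquad\text{for all }x\in V,\ s\le5.
\end{equation}

Let $\gamma(x,z)n$ be the number of common neighbours of $x$ and $z$ in $G_0$. By~\eqref{eq:star} and~\eqref{eq:alpha0},
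\[
p(x,z)\ge\alpha_0(z)^{1-t}\Big(\sum_{y\in N_G(x)}\alpha_0(z,y)\Big)^t\ge\Big(\frac{\gamma(x,z)}{4t}\Big)^t.
\]
Now let $\cP$, $x$ and $A$ be as in \ref{T3}, and take $\ell$ from \ref{B5}. Put $z_0=x$ and fix $z_\ell\in A$. By \ref{B5}, the average of $\prod_{s=1}^\ell\gamma(z_{s-1},z_s)$ over $z_1,\dots,z_{\ell-1}\in V$ is at least $\zeta$. By convexity, the average of its $t$th power is at least $\zeta^t$. Summing over $z_\ell\in A$, we get
\[
h_\ell^A(x)\ge(4t)^{-5t}\zeta^t\theta=\Omega(n^{-0.0099}).
\]
By~\eqref{eq:chains}, there are at least $n^{\ell-0.01}$ chains of length $\ell$ from $x$ to $A$. Only $O(n^{\ell-0.02})$ of them repeat a tile or use a tile outside $\cP$. Take any other chain. Replace the root of $T_1$ by $x$ and, for each $r<\ell$, replace the root of $T_{r+1}$ by the old root of $T_r$. This covers $x$ and releases the old root of $T_\ell$, which lies in $A$. \qed

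\section{$F$-packings in regular graphs}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. We may assume that $F$ has an edge. Let its vertex classes have sizes $1\le a\le b$, where $a+b=t$, and where $a<b$ if $F$ is unbalanced. Both $K_{a,b}$ and $K_{t,t}$ have perfect $F$-packings, so we may use copies of either graph. By increasing $C$ we may assume that $n$ is large. We keep the notation of Sections~\ref{sec:balance} and~\ref{sec:packing}.

\subsection{Choosing the usable edges and the target sets}

Call a set of $t$ vertices \emph{rich} if it has at least $\theta n$ common neighbours in $G_0$. A \emph{rich star} is a copy of $K_{1,t}$ in $H$ whose leaves form a rich set.

\begin{claim}\label{claim:stars}
There is a family of edge-disjoint rich stars that covers all but $O(\kappa n)$ edges of $H$.
\end{claim}

\begin{proof}
Let $d'\ge\rho d$, and let $S$ be a set of $\lceil2tn/d'\rceil$ vertices, each of degree at least $d'$ in $G_0$. Then
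\[
\sum_{z\in V}\binom{d_{G_0}(z,S)}t\ge\sum_{z\in V}\big(d_{G_0}(z,S)-t\big)\ge n.
\]
So some $t$ vertices of $S$ have at least $n/|S|^t$ common neighbours in $G_0$. As $|S|=O(L^{15})$, they form a rich set.

Orient $H$ so that every edge with exactly one end in $B$ points away from $B$. From the out-neighbourhood of each vertex $u$, remove disjoint rich sets for as long as possible. Each of them gives a rich star centred at $u$. If $u\notin B$, then no out-neighbour of $u$ is in $B$. By \ref{B1} we can then use $d'=d/2$, so $O(\kappa)$ out-neighbours remain. If $u\in B$, we use $d'=\rho d$, and $O(\kappa/\rho)$ remain. The claim follows because $|B|\le\rho n$.
\end{proof}

Fix such a family, and call the edges of its stars \emph{usable}. For a cross type $\tau$, let $e_\tau$ be its number of usable edges and let $N_\tau=\lfloor e_\tau/d\rfloor$. Then $N_\tau\le w(\tau)$ and
\begin{equation}\label{eq:loss}
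\sum_{\tau\text{ cross}}(w(\tau)-N_\tau)\le\frac{O(\kappa n)}d+m^2=O(\kappa^2).
\end{equation}
Let $d\cdot\phi_\tau(v)$ be the number of usable edges of $\tau$ whose star contains $v$. A vertex lies in at most $\Delta(H)$ stars, so
\begin{equation}\label{eq:phi}
\phi_\tau(v)\le2tm\rho\le1,\qquad\phi_\tau(V)=(t+1)e_\tau/d.
\end{equation}
Let $\Phi$ consist of the functions $\phi_\tau$ and the indicator functions of the common $G_0$-neighbourhoods of all rich sets.

Next, let $(i,j)$ be an ordered pair such that $G_0[V_i,V_j]$ has an edge. By \ref{B4}, the graph $G_0[V_i\setminus B,V_j\setminus B]$ has a subgraph $\Gamma_{ij}$ of minimum degree at least $\zeta n$. For $S\subseteq V_i$ with $|S|\le t$, let $Y_{ij}(S)$ be the set of vertices in $V(\Gamma_{ij})\cap V_j$ that are adjacent in $\Gamma_{ij}$ to all of $S$. Let $X_{ij}(S)$ be the set of vertices in $V(\Gamma_{ij})\cap V_i$ that are adjacent in $\Gamma_{ij}$ to at least $\frac\zeta2|Y_{ij}(S)|$ vertices of $Y_{ij}(S)$. The minimum degree condition and double counting give
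\begin{equation}\label{eq:targets}
|Y_{ij}(\emptyset)|\ge\zeta n,\qquad\text{and}\qquad|X_{ij}(S)|\ge\zeta n/2\ \text{ whenever }Y_{ij}(S)\ne\emptyset.
\end{equation}
Let $\cA$ consist of all sets $X_{ij}(S)$ and $Y_{ij}(S)$ that have size at least $\theta n$.

Both $\Phi$ and $\cA$ have $O(m^2n^t)\le n^{2t}$ members. Let $\cT$ and $W$ be given by Lemma~\ref{lem:packing}.

\subsection{Correcting the cross types}

\begin{claim}\label{claim:correct}
There is a family $\cT'$ of disjoint tiles that contains all but at most $n^{0.975}$ members of $\cT$, misses at most $n^{0.975}$ vertices, and satisfies
\[
M_\tau(\cT')=N_\tau\ \text{ for every cross type }\tau,\qquad M_\tau(\cT')\le w(\tau)-n^{0.97}\ \text{ for every dense type }\tau.
\]
\end{claim}

\begin{proof}
Say that a special tile has type $\tau$ if its marked edge in $H$ lies in $\tau$. Call a cross type \emph{large} if $N_\tau>n^{0.96}$. We first build a reserve $\cR$ of disjoint special tiles. It will contain $\min\{N_\tau,\lfloor n^{0.97}\rfloor\}$ tiles of each cross type $\tau$, and its tiles of large types will avoid $W$.

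As in~\cite{LMS}, we treat the types in non-decreasing order of $e_\tau$. Suppose that we need another tile of type $\tau$, and let $R$ be the set covered by the reserve so far. By the choice of the order, $|R|\le2tm^2e_\tau/d$. So~\eqref{eq:phi} gives
\[
\phi_\tau(R)\le4t^2m^3\rho\,e_\tau/d\le e_\tau/(4d).
\]
If $\tau$ is large, then also $\phi_\tau(W)\le e_\tau/(4d)$, by \ref{T2} and~\eqref{eq:phi}. Let $R'=R\cup W$ if $\tau$ is large, and $R'=R$ otherwise. At most $d\cdot\phi_\tau(R')\le e_\tau/2$ usable edges of $\tau$ lie in a star that meets $R'$. Hence some usable edge $x_1y_1\in\tau$ lies in a star that avoids $R'$, with centre $x_1$ and leaves $y_1,\dots,y_t$. The leaves have at least $\theta n$ common neighbours in $G_0$. By \ref{T2}, at most half of these lie in $W$, and $|R|\le2tm^2n^{0.97}=o(\theta n)$. So we can choose $x_2,\dots,x_t$ outside $R'$ to complete the tile. This constructs $\cR$.

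Delete from $\cT$ every tile that meets $V(\cR)$. This removes $O(m^2n^{0.97})$ tiles. Only $O(m^2n^{0.96})$ of them are special, because the reserve tiles of large types avoid $W$. By \ref{T1} and~\eqref{eq:loss}, each cross type $\tau$ now has $N_\tau\pm O(m^2n^{0.96})$ tiles. If it has more than $N_\tau$, delete the surplus. If it has fewer, then the deficit is at most $\min\{N_\tau,\lfloor n^{0.97}\rfloor\}$, and we fill it from $\cR$.

Each dense type $\tau$ now contains $w(\tau)\pm O(m^2n^{0.97})$ marked edges. For each such $\tau$ in turn, delete ordinary tiles with a marked edge in $\tau$ until the required inequality holds. This takes $O(m^4n^{0.97})=o(\zeta n)$ deletions altogether, so by \ref{T1} we do not run out of tiles. The cross types are not affected.

The resulting family $\cT'$ differs from $\cT$ in $O(m^4n^{0.97})=o(n^{0.975})$ tiles. By \ref{T1} and \ref{B3}, the family $\cT$ covers $2\sum_\tau M_\tau(\cT)=n-O(m^2n^{0.95})$ vertices. The claim follows.
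\end{proof}

\subsection{Counting the missing copies}

For a type $\tau$, let $\chi_\tau\in\mathbb Z^m$ record how many ends an edge of $\tau$ has in each cell. Let $u_i$ be the number of vertices of $V_i$ missed by $\cT'$. The marked edges of a tile partition its vertex set, so $u_i=|V_i|-\sum_\tau M_\tau(\cT')\chi_\tau(i)$. Also $\sum_{v\in V_i}w(v)=\sum_\tau w(\tau)\chi_\tau(i)$. Thus \ref{B3} says that
\[
\Big\|u-\sum_\tau\big(w(\tau)-M_\tau(\cT')\big)\chi_\tau\Big\|_1\le2m.
\]
For each dense type put $k_\tau=\lfloor(w(\tau)-M_\tau(\cT'))/t\rfloor\ge n^{0.96}$, and define the integer vector
\[
r=u-t\sum_{\tau\text{ dense}}k_\tau\chi_\tau.
\]
By Claim~\ref{claim:correct} and~\eqref{eq:loss}, we have $\|r\|_1\le2m+O(\kappa^2)+2tm^2=O(\kappa^2)$. If $r_i<0$, then some dense type has $k_\tau\chi_\tau(i)>0$. We decrease this $k_\tau$ by one and update $r$. After $O(\kappa^2)$ such steps all $r_i$ are non-negative, we still have $\|r\|_1=O(\kappa^2)$, and every $k_\tau$ is at least $n^{0.95}$.

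A \emph{request} asks for a copy of $K_{p,q}$, where $p,q\le t$, with $p$ vertices in $V_i$ and $q$ vertices in $V_j$, for a pair $(i,j)$ such that $G_0[V_i,V_j]$ has an edge. For each dense type $\tau$, make $k_\tau$ requests for $K_{t,t}$ between the corresponding cells. Together they ask for exactly $u_i-r_i$ vertices of each $V_i$.

If $a<b$, we modify the requests. Suppose that $r_i\ge t^2$. Then $V_i$ is non-empty, so by \ref{B1} there is a $j$ such that $G_0[V_i,V_j]$ has an edge. Replace $a$ of the requests for $K_{t,t}$ between these cells by $t$ requests for $K_{b,a}$, each with $b$ vertices in $V_i$ and $a$ vertices in $V_j$. Whether or not $i=j$, this asks for $(b-a)t\le t^2$ more vertices of $V_i$ and changes nothing in the other cells. Decrease $r_i$ accordingly. After $O(\kappa^2)$ steps we have $0\le r_i<t^2$ for all $i$. Since $k_\tau\ge n^{0.95}$, there are always enough requests to replace.

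In summary, the requests ask for $u_i-r_i\le u_i$ vertices of each $V_i$. We have $\sum_ir_i=O(\kappa^2)$ in general, and $\sum_ir_i\le2t^2\kappa$ if $F$ is unbalanced.

\subsection{Covering the remaining vertices}

Allocate to the requests disjoint sets of vertices missed by $\cT'$, giving each request as many vertices of each cell as it asks for. Start with $\cP=\cT'$ and fulfil the requests one at a time, as follows.

Consider a request for $K_{p,q}$ between $V_i$ and $V_j$, and start with $S=\emptyset$. For each of the $p$ vertices $x\in V_i$ allocated to its first class, apply \ref{T3} to $x$ and $X_{ij}(S)$, and add the released vertex to $S$. By~\eqref{eq:targets} and the definition of $X_{ij}(S)$, at all times
\[
|Y_{ij}(S)|\ge(\zeta/2)^{|S|}\zeta n\ge\theta n\qquad\text{and}\qquad|X_{ij}(S)|\ge\zeta n/2\ge\theta n.
\]
So both sets belong to $\cA$. Next, for each of the $q$ vertices $x\in V_j$ allocated to the second class, apply \ref{T3} to $x$ and $Y_{ij}(S)$. Each application releases a vertex that was covered, and covers no new vertex other than $x$. Hence the $p+q$ released vertices are distinct and uncovered. They span a copy of $K_{p,q}$, which we add to $\cP$. The net effect on $V(\cP)$ is to add exactly the vertices allocated to the request.

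In total we apply \ref{T3} at most $n^{0.975}$ times. So $\cP$ always contains all but at most $6n^{0.975}\le n^{0.98}$ members of $\cT$, and every application is valid. At the end, $\cP$ consists of disjoint copies of $K_{t,t}$ and $K_{a,b}$, and it misses exactly $\sum_ir_i$ vertices. This proves Theorem~\ref{thm:main}. \qed

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $i\in[k]$ let $X_i=\{i\}\times\mathbb Z_d$, and let $Y_1,\dots,Y_k$ be disjoint sets of $d-k+1$ new vertices each. Put $X=\bigcup_iX_i$ and $Y=\bigcup_iY_i$. Join $X_i$ completely to $Y_i$. Also join $(i,x)$ to $(j,y)$ whenever $i\ne j$ and $x+y\equiv ij\pmod d$. Each vertex of $X_i$ has exactly one neighbour in every other $X_j$, so the resulting graph $G$ is $d$-regular.

The graph $G[X]$ has no $4$-cycle. Indeed, if $(i,x),(j,y),(i',x'),(j',y')$ were one, then $i\ne i'$, $j\ne j'$ and $(i-i')(j-j')\equiv0\pmod d$. This is impossible because $0<|(i-i')(j-j')|<k^2\le d$.

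Suppose that a copy of $K_{s,s}$ has more than $s$ vertices in $X$. As $G[X]$ has no $4$-cycle, one class $S$ has at most one vertex in $X$. So $S$ has exactly one vertex $v$ in $X$, and the other class $T$ lies in $X$. Since $s\ge2$, the class $S$ also has a vertex in some $Y_j$, which forces $T\subseteq X_j$. Then $v$ has $s\ge2$ neighbours in $X_j$, a contradiction.

Every $K_{s,s}$-packing therefore misses at least $|X|-|Y|=k(k-1)$ vertices. Finally, $n/d\le2k$ gives $k(k-1)\ge k^2/2\ge(n/d)^2/8$.
\end{proof}

To see that the range of $d$ is essentially optimal, let $s\ge7$, $F=K_{s,s}$, $t=2s$ and $p=n^{-3/s}$. The expected number of copies of $F$ in $G(n,p)$ is at most $n^{2s}p^{s^2}=o(1)$. Knox, K\"uhn and Osthus~\cite{KKO} proved that if $\log^{50}n/n\le p\le1-n^{-1/4}\log^9n$, then with high probability $G(n,p)$ has $\lfloor\delta(G(n,p))/2\rfloor$ edge-disjoint Hamilton cycles. Their union gives an $F$-free $d$-regular graph with $d=(1-o(1))n^{1-6/t}$. All $n$ vertices stay uncovered, while $(n/d)^2=o(n)$. So Theorem~\ref{thm:main} fails with $7/t$ in place of $1/(10^4t)$.

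\section{Concluding remarks}\label{sec:remarks}

Letzter, Methuku and Sudakov~\cite{LMS} record the following question, suggested by Buci\'c. Does Theorem~\ref{thm:LMS} remain true if the edges of $G$ are coloured with a bounded number of colours and each copy of $F$ must be monochromatic? The answer is no, even for $F=C_4$, two colours and $c=1/2$. Take the graph $G[X]$ from the proof of Proposition~\ref{prop:lower} with $d=k^2$, and colour it red. It is $(k-1)$-regular and $C_4$-free, and it has $k^3$ vertices. Join it completely in blue to an independent set $Y$ of size $k^3-k+1$. The new graph is $k^3$-regular and has fewer than $2k^3$ vertices. Every monochromatic $4$-cycle is blue and has two vertices in each of $X$ and $Y$. Hence at least $k-1$ vertices stay uncovered, and $k$ is arbitrary.

It would be interesting to find the exact range of $d$ in Theorem~\ref{thm:main}. For $C_4$, the quadratic bound becomes trivial when $d$ is of order $\sqrt n$, which is also where regular $C_4$-free graphs appear. So it may be that no condition on $d$ is needed.

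\begin{qn}
Is there a constant $C$ such that, for all $d\ge1$, every $d$-regular graph of order $n$ has a $C_4$-packing missing at most $C(n/d)^2$ vertices?
\end{qn}

Our quadratic lower bound uses the structure of $K_{s,s}$, and sparser balanced graphs may behave differently.

\begin{qn}
For which balanced bipartite graphs $F$ can the bound $C(n/d)^2$ in Theorem~\ref{thm:main} be replaced by $Cn/d$?
\end{qn}

\appendix

\section{Proof of the rounding lemma}\label{app:round}

We generate the tuples one entry at a time. To make up for the vertices already used, we scale up the probabilities of the unused ones. Rules of this kind, and their analysis by martingales, are known from the online rounding of fractional matchings in graphs; see Saberi and Wajc~\cite{SW} and Blikstad, Svensson, Vintan and Wajc~\cite{BSVW}.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\|\mu\|$ be the total mass of $\mu$, which we may assume to be positive. Put
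\[
\delta=n^{-0.9},\qquad\eps=n^{-0.05},\qquad\sigma=n^{-1/3},\qquad N=\lfloor(1-3\eps)\|\mu\|\rfloor.
\]
The bound on the loads gives $kN\le k\|\mu\|\le2n$.

\medskip\noindent\emph{Removing large conditional probabilities.}
Let $V^+$ consist of $V$ and $4n$ dummy vertices. For each sequence $x$ of fewer than $k$ elements of $V^+$, define a probability distribution $\nu_x$ on $V^+$ as follows. For $v\in V$, put $\nu_x(v)=\mu(x,v)/\mu(x)$ if $x$ has no dummy entry, $\mu(x)>0$, and this ratio is at most $\delta$. Otherwise put $\nu_x(v)=0$. Spread the remaining probability evenly over the dummy vertices. Then $\nu_x(v)\le\delta$ for all $x$ and $v$.

Let $\pi$ be the distribution on $(V^+)^k$ obtained by drawing each entry from $\nu_x$, where $x$ is the sequence of earlier entries. For every sequence $x$ without dummy entries, $\pi(x)$ is either $0$ or $\mu(x)/\|\mu\|$. It follows that
\begin{equation}\label{eq:load}
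N\sum_{i=1}^k\pi(\{x:x_i=v\})\le1-2\eps\qquad\text{for all }v\in V^+.
\end{equation}
Indeed, the left side is at most $(1-3\eps)(1+n^{-1/5})$ for $v\in V$, and at most $kN/(4n)\le1/2$ for a dummy vertex.

If a tuple in the support of $\mu$ has $\pi$-probability zero, then for some $i$ it begins with a sequence $x\in V^{i-1}$ satisfying $\mu(x)<\delta^{-1}\max_v\mu(x,v)$. So these tuples have total $\mu$-mass at most $\sum_ig_i(\mu)/\delta\le kn^{0.95}$. Extend each $f\in\cF$ by zero to the tuples with a dummy entry. As $\|\mu\|-N=O(n^{0.95})$, we get
\begin{equation}\label{eq:pi}
N\pi(f)=\mu(f)\pm O(n^{0.95})\qquad\text{for all }f\in\cF.
\end{equation}

Let $\cF^+$ consist of $\cF$ and the functions
\[
f_v(x_1,\dots,x_k)=\frac1{k\delta}\sum_{i=0}^{k-1}\nu_{(x_1,\dots,x_i)}(v)\qquad(v\in V^+).
\]
These take values in $[0,1]$, and $k\delta N\pi(f_v)$ equals the left side of~\eqref{eq:load}. For $f\in\cF^+$ and a sequence $x$ of length at most $k$, let $\bar f(x)$ be the expected value of $f$ when $x$ is completed using the distributions $\nu$. Thus $\bar f(\emptyset)=\pi(f)$, and $\bar f(x)=\sum_v\nu_x(v)\bar f(x,v)$ when $x$ has length less than $k$. Let $\cG$ consist of all the functions $\nu_x$ and $v\mapsto\nu_x(v)\bar f(x,v)$ with $f\in\cF^+$. It has $n^{O(1)}$ members, each mapping $V^+$ to $[0,\delta]$.

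\medskip\noindent\emph{The process.}
We build $N$ tuples in turn, adding one entry per step. Each $v\in V^+$ has a capacity $c(v)$, initially $1$. Put $Z(v)=1/c(v)$ if $v$ has not been used, and $Z(v)=0$ if it has. We halt early if one of the following conditions fails before a step:
\begin{enumerate}[label=(\roman*)]
\item $\big|\sum_v\psi(v)(Z(v)-1)\big|\le\sigma$ for all $\psi\in\cG$;
\item $c(v)\ge\eps$ for all $v\in V^+$.
\end{enumerate}
Otherwise, let $x$ be the current incomplete tuple, which may be empty. By (i), the number $S=\sum_v\nu_x(v)Z(v)$ is $1\pm\sigma$. Put $\lambda(v)=\nu_x(v)/S\le2\delta$. Choose one unused vertex, taking $v$ with probability $\lambda(v)/c(v)$; these probabilities sum to $1$. Append it to $x$. Then decrease $c(v)$ by $\lambda(v)$ for every $v\in V^+$. All capacities remain at least $\eps/2$. After halting, all variables stay fixed.

If $v$ is unused before a step, then the expected value of $Z(v)$ after the step is
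\[
\Big(1-\frac{\lambda(v)}{c(v)}\Big)\frac1{c(v)-\lambda(v)}=\frac1{c(v)}.
\]
So $\sum_v\psi(v)Z(v)$ is a martingale for each $\psi\in\cG$. In one step, the chosen vertex decreases it by at most $\delta/\eps$. The other vertices increase it by at most
\[
\sum_{v\text{ unused}}\frac{\delta\lambda(v)}{c(v)(c(v)-\lambda(v))}\le\frac{2\delta}\eps.
\]
There are at most $2n$ steps. By Lemma~\ref{lem:azuma}, the probability that (i) fails in the final state is at most $2|\cG|\exp(-n^{1/30}/16)=o(1)$.

Now fix $f\in\cF^+$. To a step that appends $v$ to $x$, associate the increment $\bar f(x,v)-\bar f(x)\in[-1,1]$. By (i), its conditional expectation is
\[
\frac1S\sum_v\nu_x(v)\bar f(x,v)Z(v)-\bar f(x)=\frac{\bar f(x)\pm\sigma}{1\pm\sigma}-\bar f(x)=\pm3\sigma.
\]
Apply Lemma~\ref{lem:azuma} to the centred increments. With probability $1-o(1)$, for every $f\in\cF^+$ the sum of all increments has absolute value at most $6\sigma n+n^{2/3}=7n^{2/3}$. The increments of a completed tuple $T$ add up to $f(T)-\pi(f)$, and those of an incomplete tuple add up to at most $1$ in absolute value. So, if $T_1,\dots,T_j$ are the completed tuples in the final state, then
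\begin{equation}\label{eq:track}
\sum_{l=1}^jf(T_l)=j\pi(f)\pm8n^{2/3}\qquad\text{for all }f\in\cF^+.
\end{equation}

Fix an outcome in which (i) and~\eqref{eq:track} hold in the final state. Applying~\eqref{eq:track} to $f_v$ and using~\eqref{eq:load}, we find that in this state
\[
1-c(v)\le\frac{k\delta}{1-\sigma}\Big(\sum_{l=1}^jf_v(T_l)+1\Big)\le\frac{1-2\eps+O(\delta n^{2/3})}{1-\sigma}<1-\eps.
\]
So (ii) holds as well. The process therefore did not halt early, and $j=N$.

Let $\cT$ consist of those $T_l$ that have no dummy entry. They lie in the support of $\mu$, and no vertex is used twice. The lemma now follows from~\eqref{eq:pi} and~\eqref{eq:track}.
\end{proof}

\end{document}
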